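\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\dot B}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Compressible fluids in critical $L^p$ spaces]{Damped oscillations and global solutions of the compressible Navier--Stokes equations in critical $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the barotropic compressible Navier--Stokes equations in dimension two and three are globally well posed near a constant state in the critical Besov spaces modelled on $L^p$, for $p$ arbitrarily close to $4$, with no $L^2$ condition or other additional condition at low frequencies. In dimension two, $p=4$ is the threshold for local well-posedness. In dimension three we obtain an analogue of Kato's $L^3$ theorem. The linearized flow is not uniformly bounded in these spaces, because of the damped oscillations of sound waves. We show that the nonlinear solution suffers exactly the same loss.
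\end{abstract}

\maketitle

\section{Introduction}

We study small perturbations of a fluid at rest for the system
\begin{equation}\label{CNS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\qquad t>0,\ x\in\R^n,\quad n=2,3,\\
\rho(u_t+u\cdot\nabla u)-\mathcal Au+\nabla P(\rho)=0,\\
(\rho,u)(0,x)=(\rho_0,u_0)(x).
\end{cases}
\end{equation}
Here $\mathcal A=\nu\Delta+(1-\nu)\nabla\dv$ with $\nu>0$, and $P$ is smooth with $P'(1)=1$. The case of general constant viscosities and of a reference density with $P'>0$ reduces to this one by scaling.

We use the unknown $U=(a,u)$, where $a=1-1/\rho$. Write
\[\int_1^\rho P'(s)\,\frac{ds}s=a+c_0a^2+H(a),\qquad H(a)=O(a^3).\]
Then \eqref{CNS} becomes
\begin{equation}\label{sys}
U_t+\mathcal LU=N:=\Q(U,U)-(0,\nabla H(a)),
\end{equation}
where $\mathcal LU=(\dv u,\nabla a-\mathcal Au)$ and
\[\Q(U,U')=\big(-u\cdot\nabla a'+a\dv u',\ -u\cdot\nabla u'-a\mathcal Au'-2c_0a\nabla a'\big).\]

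For incompressible fluids, solutions are global when the data are small in $L^n$ \cite{Kato}, or in the critical Besov spaces of regularity $n/p-1$ \cite{Can}. The corresponding space for \eqref{CNS} is
\[\mathcal B_p=\big(\B^{n/p-1}_{p,1}\cap\B^{n/p}_{p,1}\big)\times\B^{n/p-1}_{p,1}.\]
The problem is locally well posed in critical spaces for $p<2n$ \cite{D14}, and this range is optimal \cite{CMZ15,IO}. After the work of Matsumura and Nishida \cite{MN} in Sobolev spaces, Danchin \cite{D00} proved global existence for small data in $\mathcal B_2$.

For $p>2$, global existence was obtained in \cite{CD,CMZ10,Has}, with low frequencies that are still small in $\B^{n/2-1}_{2,1}$. Danchin and He \cite{DH} removed this condition for the solenoidal part of the velocity. Strichartz estimates allow some $L^2$-based norms to be large \cite{D02,FZZ,Fuj}, but these norms still enter the hypotheses. Recently Guo, Song and Yang \cite{GSY} reached $p<6$ at high frequencies for $n=3$, under an additional low frequency condition in an $L^q$ framework. To our knowledge, global existence for small data in $\mathcal B_p$ alone has been open for every $p>2$.

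\subsection{Estimates for the linearized problem}

The obstruction is linear. If $U_t+\mathcal LU=0$, then $a$ solves the wave equation with viscoelastic damping,
\[a_{tt}-\Delta a-\Delta a_t=0,\]
whose low frequencies are damped oscillations. Their growth in Lebesgue spaces was studied in \cite{HZ,KS}, and the sharp $L^p-L^q$ estimates are due to D'Abbicco and Ebert \cite{DE}. By \cite[Theorem 4 and \S7]{DE}, the low frequency part of $e^{\pm it|D|+t\Delta/2}$ has norm of order $t^{\sigma/2}$ on $L^p$, $p\geq2$, where
\begin{equation}\label{sigma}
\sigma=(n-1)\Big(\frac12-\frac1p\Big).
\end{equation}
Thus a sound wave of frequency $\lambda\ll1$ may be amplified by $\lambda^{-\sigma}$ before viscosity absorbs it, at time $\lambda^{-2}$. Nonlinear problems are among the motivations given in \cite{DE}. Here we ask whether this amplification destroys global existence for the fluid itself.

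\subsection{Results for the nonlinear problem}

It does not. With $f_\lambda$ denoting the dyadic blocks of $f$, put
\[\tn{(a,u)}=\sup_{\lambda\leq1}\lambda^{\frac np-1}\|(a,u)_\lambda\|_{L^p}+\sum_{\lambda>1}\Big(\lambda^{\frac np}\|a_\lambda\|_{L^p}+\lambda^{\frac np-1}\|u_\lambda\|_{L^p}\Big).\]
This norm is weaker than that of $\mathcal B_p$.

\begin{Thm}\label{main}
Let $n\in\{2,3\}$ and $3<p<4$. There are $\eps_0,C>0$ with the following property. If
\[(\rho_0-1,u_0)\in\mathcal B_p,\qquad\eps:=\tn{(\rho_0-1,u_0)}\leq\eps_0,\]
then \eqref{CNS} has a unique global solution with $\rho$ bounded away from zero and
\[(\rho-1,u)\in\mathcal C([0,\infty);\mathcal B_p),\qquad u\in L^1_{\rm loc}([0,\infty);\B^{n/p+1}_{p,1}).\]
For all $t\geq0$,
\begin{gather}
\|\PP u(t)\|_{\B^{n/p-1}_{p,\infty}}+\sum_{\lambda>1}\Big(\lambda^{\frac np}\|a_\lambda(t)\|_{L^p}+\lambda^{\frac np-1}\|u_\lambda(t)\|_{L^p}\Big)\leq C\eps,\label{est1}\\
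\lambda^{\frac np-1}\|U_\lambda(t)\|_{L^p}\leq C\eps\,\lambda^{-\sigma},\qquad\lambda\leq1,\label{est2}
\end{gather}
where $\PP$ is the projection onto divergence free fields. Moreover, $\|\rho(t)-1\|_{L^\infty}$ is at most $C\eps$ and tends to zero as $t\to\infty$.
\end{Thm}

The spaces $\mathcal B_p$ increase with $p$, so the theorem applies to small data in $\mathcal B_p$ for every $p<4$. The loss in \eqref{est2} really occurs.

\begin{Thm}\label{sharp}
Let $n,p$ be as above. There are $c,C>0$ such that, for every small $\eps>0$ and every small dyadic $\lambda$, there is a Schwartz datum with $\|U_0\|_{\mathcal B_p}\leq C\eps$ whose global solution satisfies
\[\lambda^{\frac np-1}\|u_\lambda(t)\|_{L^p}\geq c\eps\lambda^{-\sigma}=c\eps\,t^{\sigma/2}\qquad\text{at }t=\lambda^{-2}.\]
\end{Thm}

In particular, arbitrarily small data produce global solutions that become arbitrarily large in $\mathcal B_p$. So Theorem \ref{main} cannot be proved by keeping the critical norm small.

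\begin{Rem}
For $n=2$, Theorem \ref{main} reaches the threshold $p=2n$ of the local theory. For $n=3$, we do not decide the range $4\leq p<6$.
\end{Rem}

The proof rests on the following observation. A sound wave of frequency $\mu$ may have amplitude $\mu^{1-\sigma}$, while the critical amplitude is $\mu$. However, it oscillates along particle paths, and along the sound rays that are not parallel to it. Against functions with half a derivative in time, this gains $\mu^{1/2}$, which is enough since $\sigma<1/2$.

We measure this gain in spaces of the type introduced in \cite{Bou,KM}, and adapted to dissipative equations in \cite{MR}. Waves of comparable frequencies are controlled by local smoothing \cite{MSS,BD}, which was applied to semilinear waves with $L^p$ data in \cite{RS}. At high frequencies we use the effective velocity of \cite{Hoff,Has}.

\subsection{Plan of the paper}
\begin{itemize}
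\item \S\ref{sec:ex} contains two applications;
\item \S\ref{sec:mult} collects the multiplier lemmas;
\item in \S\ref{sec:loc} we decompose the solution and define its norms;
\item in \S\ref{sec:low} we estimate the low frequencies;
\item in \S\ref{sec:high} we estimate the high frequencies and prove Theorem \ref{main};
\item in \S\ref{sec:opt} we prove Theorem \ref{sharp};
\item \S\ref{sec:proofs} contains the proofs of the lemmas of \S\ref{sec:mult}.
\end{itemize}

\subsection{Notation}

The letters $\lambda,\mu,\mu'$ denote powers of $2$. We fix a smooth radial function $\chi$ with $\chi=1$ on $|\xi|\leq1$ and support in $|\xi|\leq2$, and we use the same letter in one variable. We put
\[f_{\leq\lambda}=\chi(D/\lambda)f,\qquad f_\lambda=f_{\leq\lambda}-f_{\leq\lambda/2},\qquad\|f\|_{\B^s_{p,r}}=\big\|\lambda^s\|f_\lambda\|_{L^p}\big\|_{\ell^r}.\]
A function has \emph{frequency $\sim\lambda$} if its spatial spectrum lies in $\lambda/8\leq|\xi|\leq8\lambda$.

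We write $L^qL^r=L^q(\R;L^r(\R^n))$, and $L^q_TL^r$ when time is restricted to $(0,T)$. For $f$ of frequency $\sim\lambda$ we use the scale invariant quantity
\[[f]_{q,r}=\lambda^{\frac2q+\frac nr-1}\|f\|_{L^qL^r}.\]
By Bernstein's inequality, $[f]_{q,r_2}\lesssim[f]_{q,r_1}$ if $r_1\leq r_2$. Implicit constants depend only on $n,p,\nu,P$.

Since $3<p<4$, we have $0<\sigma<(n-1)/4\leq1/2$ and $n/p<1<2n/p$. We fix $\delta>0$ with
\[4\delta<\min\{\sigma,\ 1-2\sigma,\ 2n/p-1\},\]
and we set $b=\frac12+\delta$, $\beta=\frac12-\delta$ and $1/q_*=1-2\delta$. Note that $\beta>\sigma$.

\section{Examples for viscous compressible fluids}\label{sec:ex}

\subsection{Data in $L^3$}
Let $n=3$ and $(\rho_0-1,u_0)\in L^2$, with an $L^2$ norm of any size. The solution is global as soon as
\[\|\rho_0-1\|_{W^{1,3}\cap W^{1,4}}+\|u_0\|_{L^3\cap L^4}\]
is below a fixed constant. Indeed, take $p=7/2$. Then $\lambda^{3/p-1}\|f_\lambda\|_{L^p}\lesssim\|f\|_{L^3}$ and $\sum_{\lambda>1}\lambda^{3/p-1}<\infty$, so $\eps$ is small. The $L^2$ assumption only serves to place the data in $\mathcal B_p$.

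\subsection{Low Mach number}
Replace $P$ by $m^{-2}P$, with $m>0$, and take $\rho_0=1+mr_0$. The functions $\rho(m^2t,mx)$ and $mu(m^2t,mx)$ solve \eqref{CNS}. Hence the solution is global if
\[\|(r_0,u_0)\|_{\B^{n/p-1}_{p,1}}+m\|r_0\|_{\B^{n/p}_{p,1}}\]
is below a constant independent of the Mach number $m$. The data need not be well prepared.

\section{Multiplier theorems}\label{sec:mult}

We recall some standard facts from \cite[Chapter 2]{BCD}. Since $2\leq p<2n$,
\begin{equation}\label{prod}
\|fg\|_{\B^s_{p,r}}\lesssim\|f\|_{\B^{n/p}_{p,1}}\|g\|_{\B^s_{p,r}}
\end{equation}
for $(s,r)=(n/p,1)$, $(n/p-1,1)$ and $(n/p-1,\infty)$. Also,
\begin{equation}\label{comm}
\sum_\lambda\lambda^{\frac np}\|v\cdot\nabla f_\lambda-(v\cdot\nabla f)_\lambda\|_{L^p}\lesssim\|\nabla v\|_{\B^{n/p}_{p,1}}\|f\|_{\B^{n/p}_{p,1}}.
\end{equation}
Composition with smooth functions vanishing at zero preserves $\B^{n/p}_{p,1}\subset L^\infty$. Together with \eqref{prod} and $a_0=(\rho_0-1)(1-a_0)$, this gives $U_0\in\mathcal B_p$ and $\tn{U_0}\lesssim\eps$ in Theorem \ref{main}.

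For $0<|\xi|\leq1$, the symbol of $\mathcal L$ is diagonalized as
\[\mathcal L(\xi)=\sum_{\kappa\in\{0,1,-1\}}\big(i\kappa|\xi|+d_\kappa(\xi)\big)\Pi_\kappa(\xi).\]
Here $\Pi_0(a,u)=(0,\PP u)$ and $d_0=\nu|\xi|^2$. The other two eigenvalues are
\[\tfrac12|\xi|^2\pm i|\xi|\sqrt{1-|\xi|^2/4}.\]
The projections $\Pi_\kappa$ are symbols of order $0$, and the $d_\kappa$ are symbols of order $2$ with $\operatorname{Re}d_\kappa\gtrsim|\xi|^2$. The velocity component in the range of $\Pi_{\pm1}$ is a gradient.

We call $\Gamma(\xi)$ a \emph{cut-off of aperture $\theta\leq1$} if it is homogeneous of degree zero and, on the unit sphere, is supported in a cap of radius $O(\theta)$ with derivatives of order $j$ bounded by $O(\theta^{-j})$.

\begin{lemma}\label{lem:wave}
If $f$ has frequency $\sim\lambda$ and $\Gamma$ has aperture $\theta$, then
\begin{align}
\|\Gamma(D)e^{it|D|}f\|_{L^p}&\lesssim(1+\lambda|t|\theta^2)^\sigma\|f\|_{L^p},\label{fixed}\\
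\|e^{\pm it|D|}f\|_{L^4_SL^4}&\lesssim S^{\frac14}\lambda^{\frac np-\frac n4}(1+\lambda S)^{\frac\sigma2}\|f\|_{L^p},\qquad S>0.\label{ls}
\end{align}
\end{lemma}

We extend the low frequency linear solution to all $t\in\R$ by
\[L(t)=\sum_\kappa e^{-i\kappa t|D|}g^\kappa(t),\qquad g^\kappa(t)=e^{-|t|d_\kappa(D)}\Pi_\kappa(U_0)_{\leq1/16}.\]
Each $g=g^\kappa_\lambda$ is Lipschitz in time, and the symbol estimates give
\begin{equation}\label{g}
\|g(t)\|_{L^p}+\lambda^{-2}\|g'(t)\|_{L^p}\lesssim\eps\lambda^{1-\frac np}e^{-c\lambda^2|t|}.
\end{equation}
By \eqref{fixed} with $\theta=1$,
\begin{equation}\label{Lp}
[\Pi_\kappa L_\lambda]_{q,p}\lesssim\eps\lambda^{-\sigma},\qquad2\leq q\leq\infty.
\end{equation}
Writing $g(t)=-\int_t^\infty g'(s)\,ds$ and using \eqref{ls} (or Bernstein's inequality if $\kappa=0$), we get, for $0\leq t_0<t_1$,
\begin{equation}\label{L4}
\|\Pi_\kappa L_\lambda\|_{L^4(t_0,t_1;L^4)}\lesssim\eps\,t_1^{\frac14}\lambda^{1-\frac n4}(1+\lambda t_1)^{\frac\sigma2}e^{-c\lambda^2t_0}.
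\end{equation}

In the rest of this section $\lambda\leq1/8$. For functions of frequency $\sim\lambda$, with space-time Fourier transform $\widetilde\phi$, define
\[\|\phi\|_{X^s_{\kappa,\lambda}}=\lambda^{\frac n2}\big\|\langle\lambda^{-2}(\tau+\kappa|\xi|)\rangle^s\widetilde\phi\big\|_{L^2},\qquad\|F\|_{X^s_\lambda}=\sum_\kappa\|\Pi_\kappa F\|_{X^s_{\kappa,\lambda}}.\]
We call $|\tau+\kappa|\xi||$ the modulation. We also put
\[\mathcal D_TF(t)=\int_{-\infty}^te^{-(t-s)\mathcal L}\one_{[0,T]}(s)F(s)\,ds.\]

\begin{lemma}\label{lem:X}
Let $\phi,F$ have frequency $\sim\lambda$. Let $(q,r)=(\infty,2)$ or, if $\kappa\neq0$, let $(q,r)$ be $(8/(n-1),4)$ or $(1/\sigma,\infty)$. With $J_k=[k\lambda^{-2},(k+1)\lambda^{-2}]$ and $2\leq\tilde q\leq q$,
\begin{equation}\label{str}
[\phi]_{\tilde q,r}\lesssim\Big(\sum_{k\in\mathbb Z}[\one_{J_k}\phi]_{q,r}^2\Big)^{\frac12}\lesssim\lambda^{\frac1q}\|\phi\|_{X^b_{\kappa,\lambda}}.
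\end{equation}
Moreover, uniformly in $T$,
\begin{equation}\label{duh}
\|\mathcal D_TF\|_{X^b_\lambda}\lesssim\lambda^{-2}\|F\|_{X^{-\beta}_\lambda}\lesssim\lambda^{-2}[F]_{q,2}\qquad\text{for }q_*\leq q\leq2.
\end{equation}
\end{lemma}

For the solenoidal part we use the norm
\[\|f\|_{Y_\lambda}=\lambda^{\frac np-1}\Big(\|f\|_{L^\infty L^p}+\lambda\|f\|_{L^2L^p}+\sup_{h\neq0}|h|^{-\frac12}\|f(\cdot+h)-f\|_{L^2L^p}\Big).\]

\begin{lemma}\label{lem:Y}
Let $F$ have frequency $\sim\lambda$, and let $1\leq q\leq2$ and $1\leq r\leq p$. Then
\begin{equation}\label{Y1}
\|\mathcal D_T\Pi_0F\|_{Y_\lambda}\lesssim\lambda^{-2}[F]_{q,r}.
\end{equation}
If the time spectrum of $F$ lies in $|\tau|\geq M>0$, then
\begin{equation}\label{Y2}
\|\mathcal D_T\Pi_0F\|_{Y_\lambda}\lesssim\lambda^{-1}M^{-\frac12}[F]_{2,r}.
\end{equation}
\end{lemma}

The next lemma is the central one. It shows that a free sound wave acts on these spaces as a small potential, in spite of its amplification.

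\begin{lemma}\label{lem:key}
Let $\mu\leq\lambda/64$, and let $z=e^{-i\kappa_0t|D|}g(t)$ with $\kappa_0=\pm1$. Assume that $g$ is scalar, has spectrum in $\mu/2\leq|\zeta|\leq2\mu$, and satisfies \eqref{g} with $\mu$ in place of $\lambda$. Then, for $\phi$ of frequency $\sim\lambda$ and all $\kappa_1,\kappa_2\in\{0,\pm1\}$,
\[\|z\phi\|_{X^{-\beta}_{\kappa_2,\lambda}}\lesssim\eps\,\lambda\Big(\frac\mu\lambda\Big)^{1-2\sigma}\|\phi\|_{X^\beta_{\kappa_1,\lambda}}.\]
\end{lemma}

\section{Localization of the solution}\label{sec:loc}

We use the following theorem of Danchin \cite{D14}. If $1<p<2n$, $\rho_0-1\in\B^{n/p}_{p,1}$, $\inf\rho_0>0$ and $u_0\in\B^{n/p-1}_{p,1}$, then for some $T>0$ there is a unique solution of \eqref{CNS} with $\rho$ bounded away from zero and
\[\rho-1\in\mathcal C([0,T];\B^{n/p}_{p,1}),\qquad u\in\mathcal C([0,T];\B^{n/p-1}_{p,1})\cap L^1(0,T;\B^{n/p+1}_{p,1}).\]
Let $T^*$ be the maximal existence time, and let $T<T^*$. By interpolation $u\in L^2(0,T;\B^{n/p}_{p,1})$, so \eqref{prod} gives $\rho_t,a_t\in L^2(0,T;\B^{n/p-1}_{p,1})$. Hence $(\rho-1,u)$ and $U$ are continuous with values in $\mathcal B_p$.

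Put $U^\ell=U_{\leq1/16}$, $N^\ell=N_{\leq1/16}$ and $W=\mathcal D_TN^\ell$. Then $U^\ell=L+W$ on $[0,T]$. On the whole time axis we split
\[L+W=V+Z,\qquad V=\Pi_0(L+W),\qquad Z=Z^L+Z^W,\]
where $Z^L=(1-\Pi_0)L$ and $Z^W=(1-\Pi_0)W$. We identify $V$ with its velocity component.

With $\lambda_T=(1+T)^{-1/2}$, define the weight
\[w_T(\lambda)=\lambda^{-\sigma}\min\{1,\lambda/\lambda_T\}^{\frac n2-1}\]
and the low frequency norms
\[\mathcal W(T)=\sup_{\lambda\leq1/8}\frac{\|W_\lambda\|_{X^b_\lambda}}{w_T(\lambda)},\qquad\mathcal V(T)=\sup_{\lambda\leq1/8}\|V_\lambda\|_{Y_\lambda}.\]

For $\lambda\geq\lambda_1:=2^{-7}$, put
\[E^\lambda=\lambda^{\frac np}\|a_\lambda\|_{L^p}+\lambda^{\frac np-1}\|u_\lambda\|_{L^p},\qquad G^\lambda=\lambda^{\frac np}\|a_\lambda\|_{L^p}+\lambda^{\frac np+1}\|u_\lambda\|_{L^p}.\]
Let $E$ and $G$ be their sums over $\lambda\geq\lambda_1$. For $I_k=[k,k+1]\cap[0,T]$, $k\geq0$, set
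\[\eta_k=\sup_{I_k}E+\int_{I_k}G\,dt,\qquad\mathcal H(T)=\|\eta_k\|_{\ell^2}.\]
Finally,
\[\M=\M(T)=\eps+\mathcal H(T)+\sup_{S\leq T}\big(\mathcal W(S)+\mathcal V(S)\big).\]
We show in \S\ref{sec:high} that $\M$ is finite. Until then we assume that $\M$ is below a small constant.

\begin{lemma}\label{lem:bounds}
For $\lambda\leq1$ and $2\leq q\leq\infty$,
\begin{equation}\label{B1}
[W_\lambda]_{q,2}+[Z_\lambda]_{q,p}\lesssim\M\lambda^{-\sigma},\qquad[V_\lambda]_{q,p}\lesssim\M.
\end{equation}
In particular, $\|a\|_{L^\infty_TL^\infty}\lesssim\M$. Moreover,
\begin{align}
\|U^\ell_\lambda\|_{L^q_TL^4}&\lesssim\M\lambda^{1-\frac2q-\frac n4-\frac\sigma2},&&2\leq q\leq4,\label{B2}\\
\|U^\ell_{\leq\lambda}\|_{L^4_SL^4}&\lesssim\M k\lambda^{\frac12-\frac n4-\frac\sigma2},&&S=\min\{T,k\lambda^{-2}\},\ k\geq1.\label{B3}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{B1} follows from \eqref{Lp}, \eqref{str} and the definitions. It gives $\|U^\ell_\lambda\|_{L^\infty_TL^\infty}\lesssim\M\lambda^{1-\sigma}$, which together with the bound for $E$ controls $a$.

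In \eqref{B2}, the term $V$ is covered by \eqref{B1}, and $Z^L$ by \eqref{L4} summed over the intervals $J_k$. For $Z^W$ use \eqref{str} and $\sigma-(n-1)/8<\sigma/2$.

For \eqref{B3}, use the decomposition built with $S$ in place of $T$, and let $\mu\leq\lambda$. By \eqref{B1} and \eqref{L4},
\[\|V_\mu\|_{L^4_SL^4}+\|Z^L_\mu\|_{L^4_SL^4}\lesssim\M S^{\frac14}\mu^{1-\frac n4}(1+\mu S)^{\frac\sigma2},\]
whose sum over $\mu$ has the required bound. By \eqref{str} with $q=8/(n-1)$, H\"older's inequality in time and the definition of $w_S$,
\[\|Z^W_\mu\|_{L^4_SL^4}\lesssim\M S^{\frac{3-n}8}(1+S)^{\frac{n-2}4}\mu^{\frac{n+1}8-\sigma}.\]
The power of $\mu$ is positive. The sum over $\mu\leq\lambda$ is therefore $O(\M k\lambda^{(3-n)/8-\sigma})$, which is admissible because $\sigma<(n-1)/4$.
\end{proof}

The quadratic terms that involve high frequencies are harmless at low frequencies.

\begin{lemma}\label{lem:rem}
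On $[0,T]$ we have
\[\Q(U,U)_{\leq1/16}=\Q(U^\ell,U^\ell)+\mathcal R_1+\mathcal R_2,\]
where $\mathcal R_1$ has spectrum in $1/32\leq|\xi|\leq1/4$, $\mathcal R_2$ has spectrum in $|\xi|\leq1/4$, and
\[\|\mathcal R_1\|_{L^2_TL^2}+\|\mathcal R_2\|_{L^{q_*}_TL^{p/2}}\lesssim\M^2.\]
\end{lemma}

\begin{proof}
Write $U=U^-+U^+$, with $U^-=U_{\leq\lambda_1/2}$, and expand the difference $\Q(U,U)_{\leq1/16}-\Q(U^\ell,U^\ell)$. The terms with two factors $U^-$ cancel.

Let $\mathcal R_1$ collect the mixed terms. They are commutators $[\chi(16D),f^-]f^+$, where $f^\pm$ is a component of $U^\pm$ or of one of its derivatives. Only the frequencies of $f^+$ within $2^{-7}$ of the annulus $1/16\leq|\xi|\leq1/8$ contribute, which gives the spectral localization. The elementary commutator estimate bounds $\|\mathcal R_1\|_{L^2_TL^2}$ by
\[\|\nabla U^-\|_{L^\infty_TL^4}\sum_{\lambda_1\leq\mu\leq1}\|U_\mu\|_{L^2_TL^4}\lesssim\M^2,\]
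since $\sum_{\mu\leq1}\mu^{2-n/4-\sigma}<\infty$.

The remaining terms form $\mathcal R_2$. They only involve pairs of frequencies $\mu\sim\mu'\geq\lambda_1$. For $1\leq q\leq\infty$,
\[\|a_\mu\|_{L^\infty(I_k;L^p)}\lesssim\eta_k\mu^{-\frac np},\qquad\|u_\mu\|_{L^q(I_k;L^p)}\lesssim\eta_k\mu^{1-\frac np-\frac2q}.\]
By H\"older's inequality, applied to each term of $\Q$,
\begin{equation}\label{hh}
\|\Q(U_\mu,U_{\mu'})\|_{L^{q_*}(I_k;L^{p/2})}\lesssim\eta_k^2\,\mu^{1-\frac{2n}p+4\delta}.
\end{equation}
The exponent is negative, so we may sum over $\mu$ and then over $k$.
\end{proof}

\section{Proof of the low frequency estimates}\label{sec:low}

The \emph{contribution} of a source $F$ means the norm of $\mathcal D_TF_\lambda$ in $X^b_\lambda$ in \S\ref{sec:W}, and the norm of $\mathcal D_T\Pi_0F_\lambda$ in $Y_\lambda$ in \S\ref{sec:V}. A product of blocks of frequencies $\mu$ and $\mu'$ contributes at frequency $\lambda$ only in three cases:
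\[\text{(LH)}\ \mu\leq\tfrac\lambda{64},\ \mu'\sim\lambda;\qquad\text{(HL)}\ \mu'\leq\tfrac\lambda{64},\ \mu\sim\lambda;\qquad\text{(HH)}\ \mu\sim\mu'\gtrsim\lambda.\]
In (LH) and (HL), the larger frequency lies in $[\lambda/4,4\lambda]$.

\subsection{The nonlinear part of the solution}\label{sec:W}

\begin{Prop}\label{prop:W}
We have $\mathcal W(T)\lesssim\M^2$.
\end{Prop}

\begin{proof}
We show that each part of $N^\ell$ contributes $O(\M^2w_T(\lambda))$. Put
\[s_0=\frac n2-1+\sigma\in(0,1),\qquad\alpha=s_0-4\delta>\frac n2-1.\]
By \eqref{duh}, a source $F$ contributes at most a constant times
\begin{equation}\label{crit}
\min\Big\{\lambda^{\alpha-\sigma}\|F_\lambda\|_{L^{q_*}_TL^2},\ \lambda^{\frac n2-2}\|F_\lambda\|_{L^2_TL^2}\Big\}.
\end{equation}
Note that
\begin{equation}\label{weight}
\lambda^{\alpha-\sigma}\leq\lambda^{\alpha-\sigma}\max\{\lambda,\lambda_T\}^{-\alpha}\leq w_T(\lambda).
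\end{equation}
With Bernstein's inequality, this disposes of $\mathcal R_1$ and $\mathcal R_2$. In $\Q(U^\ell,U^\ell)$ all frequencies are bounded, so a second derivative costs no more than a first one.

\emph{Comparable frequencies.} If $\mu\sim\mu'$, then \eqref{B2} with $q=2q_*$ gives
\[\|\Q(U^\ell_\mu,U^\ell_{\mu'})\|_{L^{q_*}_TL^2}\lesssim\M^2\mu^{-\alpha}.\]
By \eqref{crit} and \eqref{weight}, the sum of these terms over $\mu\gtrsim\max\{\lambda,\lambda_T\}$ is admissible.

\emph{The case $\lambda\leq\lambda_T$.} The remaining pairs can be grouped into $\Q(U^\ell_{\leq\mu},U^\ell_{\leq\mu})$ for a single $\mu\sim\lambda_T$. By \eqref{B3} and H\"older's inequality in time, its norm in $L^{q_*}_TL^2$ is $O(\M^2\lambda_T^{-\alpha})$. This is again admissible.

\emph{The case $\lambda>\lambda_T$.} Now $w_T(\lambda)=\lambda^{-\sigma}$, and we have to treat (LH) and (HL). These terms are products of a low factor and a factor of frequency $\sim\lambda$, with derivatives that cost at most $O(\lambda)$. We split the second factor as $L+W$.

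For $L$, combine \eqref{L4} and \eqref{B3} on each $J_k\cap[0,T]$. The resulting norm in $L^2_TL^2$ is at most a constant times
\[\M^2\lambda\cdot\lambda^{1-\frac n2-\sigma}\sum_{k\geq0}(k+1)^2e^{-ck}.\]
By \eqref{crit}, this contributes $O(\M^2\lambda^{-\sigma})$.

For $W$, split the low factor as $V+Z^W+Z^L$. By \eqref{B1} and \eqref{str},
\[\sum_{\mu\leq\lambda}\|V_\mu\|_{L^\infty L^\infty}\lesssim\M\lambda,\qquad\sum_{\mu\leq\lambda}\|Z^W_\mu\|_{L^{1/\sigma}L^\infty}\lesssim\M\lambda^{1-2\sigma}.\]
Pair these with the bound \eqref{B1} for $W$ in $L^qL^2$, with $1/q=1/2$ and $1/q=1/2-\sigma$ respectively. Both terms have norm $O(\M^2\lambda^{2-n/2-\sigma})$ in $L^2L^2$, as required.

For $Z^L$, apply Lemma \ref{lem:key} to the components of each mode, and then \eqref{duh}. The contribution is at most a constant times
\[\lambda^{-2}\cdot\lambda\cdot\eps\lambda\sum_{\mu\leq\lambda}(\mu/\lambda)^{1-2\sigma}\cdot\M\lambda^{-\sigma}\lesssim\M^2\lambda^{-\sigma}.\]

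\emph{The cubic term.} Write $H(a)=\sum_\mu H^\mu$, where $H^\mu=H(a_{\leq\mu})-H(a_{\leq\mu/2})$. With $\bar a=|a_{\leq\mu/2}|+|a_\mu|$, we have
\[|H^\mu|\lesssim\bar a^2|a_\mu|,\qquad|\nabla H^\mu|\lesssim\bar a^2|\nabla a_\mu|+\bar a\,|\nabla a_{\leq\mu/2}|\,|a_\mu|.\]
For $\mu\leq1$, \eqref{B1} and the bound for $\mathcal H$ give
\[\|\bar a\|_{L^\infty_TL^8}\lesssim\M\mu^{1-\frac n8-\sigma},\qquad\|a_\mu\|_{L^2_TL^4}\lesssim\M\mu^{-\frac n4-\sigma}\min\{1,\mu/\lambda_T\}.\]
For $\mu>1$, these norms are $O(\M)$ and $O(\M\mu^{-n/4})$. Since $2-n/2-3\sigma\geq-s_0$, the quantity
\[\gamma_\mu=\|H^\mu\|_{L^2_TL^2}+\mu^{-1}\|\nabla H^\mu\|_{L^2_TL^2}\]
is $O(\M^3\mu^{-s_0}\min\{1,\mu/\lambda_T\})$ for $\mu\leq1$, and $O(\M^3\mu^{-n/4})$ for $\mu>1$. As $0<s_0<1$,
\[\|H(a)_\lambda\|_{L^2_TL^2}\lesssim\sum_\mu\min\{1,\mu/\lambda\}\gamma_\mu\lesssim\M^3\max\{\lambda,\lambda_T\}^{-s_0}.\]
By \eqref{crit}, $\nabla H(a)$ contributes $O(\M^3w_T(\lambda))$.
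\end{proof}

\subsection{The solenoidal part of the solution}\label{sec:V}

The previous proof used the bound for $V$ with no loss, which we now recover.

\begin{Prop}\label{prop:V}
We have $\mathcal V(T)\lesssim\eps+\M^2$.
\end{Prop}

\begin{proof}
By \eqref{g}, $\|\Pi_0L_\lambda\|_{Y_\lambda}\lesssim\eps$. By \eqref{Y1}, $\mathcal R_1$ contributes $O(\M^2)$ and $\mathcal R_2$ contributes $O(\M^2\lambda^{2n/p-1-4\delta})$. Gradients are annihilated by $\PP$.

In this proof, let $(a,u)$ denote the components of $L+W$. Since $u-V$ is a gradient,
\[\PP(u\cdot\nabla u)=\PP\sum_ju_j(\partial_jV-\nabla V_j).\]
So only terms of the forms $V\nabla V$, $a\nabla^2u$ and $Z\nabla V$ remain. We call $\mu$ and $\mu'$ the frequencies of their first and second factors. In (LH) and (HL) we always place the low factor in $L^\infty_x$ and the other one in $L^p_x$. In (HH) we place both in $L^p_x$ and take $r=p/2$ in Lemma \ref{lem:Y}.

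\emph{The terms $V\nabla V$ and $a\nabla^2u$.} In (LH) and (HL), take the low factor in $L^\infty_t$ and the other one in $L^2_t$. In (HH), take both in $L^2_t$. By \eqref{B1} and \eqref{Y1}, the contributions are at most $C\M^2$ times
\[
\begin{array}{c|ccc}
&\text{(LH)}&\text{(HL)}&\text{(HH)}\\ \hline
V\nabla V&\mu/\lambda&(\mu'/\lambda)^2&(\lambda/\mu)^{\frac{2n}p-1}\\[2pt]
a\nabla^2u&\lambda^{1-2\sigma}(\mu/\lambda)^{1-\sigma}&\lambda^{1-2\sigma}(\mu'/\lambda)^{3-\sigma}&\mu^{1-2\sigma}(\lambda/\mu)^{\frac{2n}p-1}
\end{array}
\]
and all the sums are bounded.

\emph{The term $Z_\mu\nabla V_{\mu'}$.} Split both factors according to their time frequency:
\[Z^s=\chi(8D_t/\mu)Z_\mu,\quad Z^f=Z_\mu-Z^s,\qquad V^s=\chi(32D_t/\mu)V_{\mu'},\quad V^f=V_{\mu'}-V^s.\]
The functions $Z^f$ and $V^s$ inherit the bounds \eqref{B1}. We claim that
\begin{equation}\label{gain}
[Z^s]_{2,p}\lesssim\M\mu^{\frac12-\sigma},\qquad\|V^f\|_{L^2L^p}\lesssim\M\mu^{-\frac12}(\mu')^{1-\frac np}.
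\end{equation}
The second estimate follows from the difference quotient in the $Y_{\mu'}$ norm.

For the first, note that both acoustic modes have modulation at least $\mu/4$ on the spectrum of $Z^s$. For $Z^W$, the $X^b_\mu$ norm then gains a factor $\mu^b\leq\mu^{1/2}$. For a mode of $Z^L$, \eqref{fixed} and \eqref{g} give
\[[(\partial_t+i\kappa|D|)\Pi_\kappa L_\mu]_{2,p}\lesssim\eps\mu^{2-\sigma}.\]
On the spectrum of $Z^s$, the inverse of $\partial_t+i\kappa|D|$ is convolution with a kernel of norm $O(\mu^{-1})$ in $L^1(\R^{1+n})$. This proves \eqref{gain}.

Now write
\[Z_\mu\nabla V_{\mu'}=Z^s\nabla V_{\mu'}+Z^f\nabla V^f+Z^f\nabla V^s.\]
We estimate the three terms as follows.
\begin{itemize}
\item For the first, use \eqref{Y1} with $q=1$ and both factors in $L^2_t$.
\item For the second, use \eqref{Y1} with $V^f$ in $L^2_t$. Take $Z^f$ in $L^\infty_t$ in (LH) and (HL), and in $L^2_t$ in (HH).
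\item The third has time spectrum in $|\tau|\geq\mu/16$. Use \eqref{Y2} with $Z^f$ in $L^\infty_t$ and $V^s$ in $L^2_t$.
\end{itemize}
By \eqref{B1} and \eqref{gain}, each of them contributes at most $C\M^2$ times
\[\mu^{\frac12-\sigma}\ \text{ in (LH)},\qquad\lambda^{\frac12-\sigma}\frac{\mu'}\lambda\ \text{ in (HL)},\qquad\mu^{\frac12-\sigma}\Big(\frac\lambda\mu\Big)^{\frac{2n}p-1}\ \text{ in (HH)}.\]
For example, the third term in (LH) gives
\[\lambda^{\frac np-1}\mu^{-\frac12}\cdot\M\mu^{1-\sigma}\cdot\M\lambda^{1-\frac np}.\]
Since $\sigma<1/2$ and all frequencies are bounded, the sums are $O(1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:high}

\subsection{High frequencies}

\begin{Prop}\label{prop:H}
We have $\mathcal H(T)\lesssim\eps+\M^2$.
\end{Prop}

\begin{proof}
Write $N=(N^1,N^2)$, and for $\lambda\geq\lambda_1$ put
\[F^\lambda=\lambda^{\frac np-1}\|N_\lambda\|_{L^p}+\lambda^{\frac np}\Big(\|N^1_\lambda+u\cdot\nabla a_\lambda\|_{L^p}+\|\dv u\|_{L^\infty}\|a_\lambda\|_{L^p}\Big).\]
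We first prove that
\begin{equation}\label{damp}
E^\lambda(t)+\int_{(t-1)_+}^tG^\lambda\,ds\lesssim e^{-ct}E^\lambda(0)+\int_0^te^{-c(t-s)}F^\lambda(s)\,ds.
\end{equation}

The effective velocity $y=u+\nabla(-\Delta)^{-1}a$ satisfies
\[y_t-\mathcal Ay=N^2+\nabla(-\Delta)^{-1}(N^1-\dv y-a),\qquad a_t+a=N^1-\dv y.\]
Let $y^\lambda$ be the sum of the $L^p$ norms of the components of $\PP y_\lambda$ and $(1-\PP)y_\lambda$. We use the inequality
\[\int(-\Delta f)|f|^{p-2}f\,dx\gtrsim\lambda^2\|f\|^p_{L^p},\]
valid for real $f$ of frequency $\sim\lambda$ \cite{D01}. Together with the $L^p$ estimate for the transport equation, it gives
\begin{align*}
\frac d{dt}y^\lambda+c\lambda^2y^\lambda&\lesssim\|N_\lambda\|_{L^p}+y^\lambda+\lambda^{-1}\|a_\lambda\|_{L^p},\\
\frac d{dt}\|a_\lambda\|_{L^p}+\|a_\lambda\|_{L^p}&\lesssim\lambda^{-\frac np}F^\lambda+\lambda y^\lambda.
\end{align*}
Add the first inequality to $c_1\lambda$ times the second, with $c_1$ small. If $\lambda$ exceeds a constant $\Lambda$, the linear terms on the right are absorbed. We obtain $\frac d{dt}\widetilde E+cG^\lambda\lesssim F^\lambda$ with $\widetilde E\sim E^\lambda\lesssim G^\lambda$, and hence \eqref{damp}.

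For $\lambda_1\leq\lambda\leq\Lambda$, the eigenvalues of $\mathcal L(\xi)$ have real parts bounded below by a positive constant. So $e^{-t\mathcal L}$ has norm $O(e^{-ct})$ in $L^p$ at frequency $\lambda$, and \eqref{damp} follows from Duhamel's formula.

Next we show that, at each time,
\begin{equation}\label{F}
\sum_{\lambda\geq\lambda_1}F^\lambda\lesssim\M\widetilde G,\qquad\widetilde G=G+\sum_{\mu<\lambda_1}\mu^2\|U_\mu\|_{L^p}.
\end{equation}
Split $U=U'+U''$, with $U'=U_{\leq\lambda_1/16}$. Then $U'$ and its derivatives are $O(\M)$ in $L^\infty$, and
\[\|a''\|_{\B^{n/p}_{p,1}}+\|u''\|_{\B^{n/p-1}_{p,1}}\lesssim\M,\qquad\|a''\|_{\B^{n/p}_{p,1}}+\|u''\|_{\B^{n/p+1}_{p,1}}\lesssim\widetilde G.\]
We also have $\|\dv u\|_{L^\infty}\lesssim\M+\widetilde G$, which bounds the last term of $F^\lambda$.

Consider the terms coming from $u\cdot\nabla a$, $a\dv u$, $u\cdot\nabla u$ and $a\mathcal Au$. Products of two factors $U'$ have no spectrum at frequency $\lambda\geq\lambda_1$. Products of two factors $U''$ are bounded by \eqref{prod} and \eqref{comm}. In a mixed product, only blocks of $U''$ of frequency $\sim\lambda$ contribute, and we place $U'$ in $L^\infty$. The transport term then requires
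\[\|u'\cdot\nabla a''_\lambda-(u'\cdot\nabla a'')_\lambda\|_{L^p}\lesssim\|\nabla u'\|_{L^\infty}\sum_{\mu\sim\lambda}\|a''_\mu\|_{L^p},\]
which is the elementary commutator estimate.

It remains to consider $\nabla K(a)$, where $K(a)=c_0a^2+H(a)$. We have
\[K(a)=\sum_\mu m_\mu a_\mu,\qquad m_\mu=\int_0^1K'(a_{\leq\mu/2}+sa_\mu)\,ds,\]
and $\|\nabla^jm_\mu\|_{L^\infty}\lesssim\M\mu^j$ for $j\leq2$. Therefore
\[\|K(a)_\lambda\|_{L^p}\lesssim\M\sum_\mu\min\{1,\mu/\lambda\}^2\|a_\mu\|_{L^p}.\]
Multiplying by $\lambda^{n/p}$ and summing over $\lambda\geq\lambda_1$ completes the proof of \eqref{F}.

By \eqref{B1} and $n/p+\sigma<2$, the sequence $\int_{I_k}\widetilde G\,dt$ has norm $O(\M)$ in $\ell^2$. Summing \eqref{damp} over $\lambda$ gives
\[\eta_k\lesssim\eps e^{-ck}+\M\sum_{j\leq k}e^{-c(k-j)}\int_{I_j}\widetilde G\,dt,\]
and Young's inequality concludes the proof.
\end{proof}

\subsection{Conclusion of the proof}

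For $T<T^*$, both $\mathcal H(T)$ and $\|U_{\leq1}\|_{L^\infty_TL^p}$ are finite; the latter uses $n/p-1<0$. These two quantities, together with the range of $\rho$, control
\begin{equation}\label{qual}
\|N^\ell\|_{L^{q_*}_TL^{p/2}}<\infty.
\end{equation}
Indeed, we use H\"older's inequality for bounded frequencies, \eqref{hh} for the other pairs, and $|H(a)|\lesssim a^2$.

By \eqref{crit}, \eqref{weight}, \eqref{Y1} and \eqref{qual}, the functions $\mathcal W$ and $\mathcal V$ are finite and continuous in $T$. Also $\mathcal H$ is continuous, except at integer times, where it can at most double. Finally, $\M(0+)\lesssim\eps$.

Propositions \ref{prop:W}, \ref{prop:V} and \ref{prop:H} give $\M\lesssim\eps+\M^2$ as long as $\M$ is small. For small $\eps_0$, the usual continuity argument yields
\begin{equation}\label{final}
\M(T)\lesssim\eps,\qquad\mathcal W(T)\lesssim\eps^2,\qquad T<T^*.
\end{equation}

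Suppose that $T^*<\infty$. For $\lambda\leq1/8$, uniformly in $T<T^*$,
\[\|L_\lambda\|_{L^\infty_TL^p}+\|W_\lambda\|_{L^\infty_TL^p}\leq C(T^*)\big(\lambda^{1-\frac np}+\lambda^{\frac n2-\frac np-\sigma}\big).\]
Both exponents are positive, so \eqref{qual} holds up to $T^*$. Since $2n/p>1$, Bernstein's inequality gives $N^\ell\in L^1(0,T^*;\B^{n/p-1}_{p,1})$.

Duhamel's formula at low frequencies, and \eqref{damp}--\eqref{F} at high frequencies, now give
\[\sum_{\lambda<\lambda_1}\lambda^{\frac np-1}\sup_{t<T^*}\|U_\lambda(t)\|_{L^p}+\sum_{\lambda\geq\lambda_1}\sup_{t<T^*}E^\lambda(t)<\infty.\]
Each block has time derivative in $L^1(0,T^*;L^p)$. Hence $U(t)$ converges in $\mathcal B_p$ as $t\to T^*$, and the limit satisfies $|a|\leq1/2$. The local theorem extends the solution beyond $T^*$, a contradiction. Thus $T^*=\infty$.

Estimates \eqref{est1} and \eqref{est2}, and the bound for $\rho-1$, follow from \eqref{final} and Lemma \ref{lem:bounds}. As $t\to\infty$ we have $E(t)\to0$, because $(\eta_k)\in\ell^2$. Each low frequency block tends to zero in $L^\infty$, by \eqref{fixed}, \eqref{g} and \eqref{str}, and is bounded by $C\eps\lambda^{1-\sigma}$. Hence $\|\rho(t)-1\|_{L^\infty}\to0$. \qed

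\section{Optimality of the estimates}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{sharp}]
We choose a wave that focuses at time $\lambda^{-2}$. Let $\varphi$ be a real Schwartz function with spectrum in $1/2\leq|\xi|\leq2$ and with $\varphi_1\neq0$. Put
\[\Phi(x)=(0,\nabla\varphi)(\lambda x),\qquad U_0=\eps\lambda^{1-\sigma}e^{\lambda^{-2}\mathcal L}\Phi.\]

After rescaling, $e^{\lambda^{-2}\mathcal L}\Phi$ is the sum of the two integrals
\[\int e^{i(x\cdot\xi\pm|\xi|/\lambda)}m_\pm(\xi)\,d\xi,\]
where $m_\pm$ are bounded in $\mathcal C_c^\infty(\R^n\setminus\{0\})$ uniformly in $\lambda$. Stationary phase and Plancherel's theorem give
\[\|e^{\lambda^{-2}\mathcal L}\Phi\|_{L^\infty}\lesssim\lambda^{\frac{n-1}2},\qquad\|e^{\lambda^{-2}\mathcal L}\Phi\|_{L^2}\lesssim\lambda^{-\frac n2}.\]
The $L^p$ norm is therefore $O(\lambda^{\sigma-n/p})$, so $\|U_0\|_{\mathcal B_p}\lesssim\eps$. Theorem \ref{main} applies with $\rho_0=1/(1-a_0)$.

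At time $\lambda^{-2}$ we have $L=\eps\lambda^{1-\sigma}\Phi$. By \eqref{final} and \eqref{str}, $[W_\lambda]_{\infty,p}\lesssim\eps^2\lambda^{-\sigma}$. Consequently
\[\lambda^{\frac np-1}\|u_\lambda(\lambda^{-2})\|_{L^p}\geq\eps\lambda^{-\sigma}\big(\|\nabla\varphi_1\|_{L^p}-C\eps\big),\]
which proves the theorem.
\end{proof}

\section{Proofs of Lemmas \ref{lem:wave}--\ref{lem:key}}\label{sec:proofs}

We use the Strichartz estimate (see \cite{KT}): for $f$ of frequency $\sim\lambda$ and the pairs $(q,r)$ in Lemma \ref{lem:X},
\begin{equation}\label{Str}
\|e^{\pm it|D|}f\|_{L^qL^r}\lesssim\lambda^{\frac n2-\frac nr-\frac1q}\|f\|_{L^2}.
\end{equation}
The pair $(1/\sigma,\infty)$ is allowed because $\sigma<(n-1)/4$.

\begin{proof}[Proof of Lemma \ref{lem:wave}]
For \eqref{fixed} we use the decomposition of \cite{SSS}. Suppose first that $\lambda|t|\theta^2\leq1$. After a linear function is subtracted from the phase, the localized symbol is a sum of $O(1)$ normalized bumps on boxes of size $\lambda\times(\lambda\theta)^{n-1}$. Its kernel is therefore bounded in $L^1$.

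In general, split $\Gamma$ into $O((\lambda|t|\theta^2)^{(n-1)/2})$ cut-offs of aperture $(\lambda|t|)^{-1/2}$. This bounds the operator norm on $L^\infty$ by $C(1+\lambda|t|\theta^2)^{(n-1)/2}$. Interpolation with $L^2$ gives \eqref{fixed}.

For \eqref{ls}, scaling reduces us to $S=1$, and the case $\lambda\leq1$ is immediate. For $\lambda\geq1$ and every $\epsilon>0$,
\[\|e^{\pm it|D|}f\|_{L^4_1L^4}\lesssim\lambda^{\frac{n+1}8}\|f\|_{L^2},\qquad\|e^{\pm it|D|}f\|_{L^4_1L^4}\lesssim_\epsilon\lambda^{\frac{n-1}8+\epsilon}\|f\|_{L^4}.\]
The first estimate follows from \eqref{Str}. The second is the local smoothing estimate of \cite{MSS} for $n=2$. For $n=3$ it is the sharp $L^4$ local smoothing estimate, which follows from the cone decoupling theorem of \cite{BD}.

Interpolation gives the exponent $\frac np-\frac n4+\sigma-\frac{n-1}8+\epsilon$ for data in $L^p$. Since $\sigma-\frac{n-1}8<\frac\sigma2$, we obtain \eqref{ls}.
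\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:X}]
The map $\phi\mapsto e^{i\kappa t|D|}\phi$, followed by a rescaling of time, identifies $X^s_{\kappa,\lambda}$ with $H^s(\R;L^2)$.

Since $b>1/2$, Fourier inversion in time writes $\phi$ as a superposition of modulated free waves, whose data have total $L^2$ norm $O(\lambda^{1-n/2}\|\phi\|_{X^b_{\kappa,\lambda}})$. Hence \eqref{Str} gives $[\phi]_{q,r}\lesssim\lambda^{1/q}\|\phi\|_{X^b_{\kappa,\lambda}}$.

Apply this to the pieces of $\phi$ given by a smooth partition of unity adapted to the $J_k$. Their $H^b$ norms are square summable, which gives the second inequality in \eqref{str}. The first is H\"older's inequality.

On the mode $\kappa$, Duhamel's operator has symbol $(i\tau+i\kappa|\xi|+d_\kappa)^{-1}$, and
\[|i\tau+i\kappa|\xi|+d_\kappa|\gtrsim|\tau+\kappa|\xi||+\lambda^2.\]
Moreover $b+\beta=1$, and multiplication by $\one_{[0,T]}$ is uniformly bounded on $H^{-\beta}$ because $\beta<1/2$. This gives the first inequality in \eqref{duh}. The second is the embedding $L^q\subset H^{-\beta}$ in time, valid since $0\leq1/q-1/2<\beta$.
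\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Y}]
By Bernstein's inequality we may take $r=p$, and we may assume that $F=\Pi_0F$. Let $\mathcal K(t)=\one_{t>0}e^{\nu t\Delta}$, acting in $L^p$ at frequency $\sim\lambda$. For $1\leq m\leq\infty$, its operator norm satisfies
\[\|\mathcal K\|_{L^m_t}\lesssim\lambda^{-\frac2m},\qquad\|\mathcal K(\cdot+h)-\mathcal K\|_{L^m_t}\lesssim\lambda^{-\frac2m}\min\{1,\lambda^2|h|\}^{\frac1m}.\]
Young's inequality, with $1/m=1-1/q$ and with $1/m=3/2-1/q\geq1/2$, gives \eqref{Y1}.

If $M\leq\lambda^2$, then \eqref{Y2} follows from \eqref{Y1}. Otherwise write $F=\Psi_t$, where $\Psi$ is obtained from $F$ by the time multiplier $(1-\chi(2\tau/M))/(i\tau)$. Its kernel is $O(\langle Mt\rangle^{-2})$. Normalizing $\|F\|_{L^2L^p}=1$, we get
\[\|\Psi\|_{L^2L^p}\lesssim M^{-1},\qquad\|\Psi\|_{L^\infty L^p}\lesssim M^{-\frac12},\]
and
\[\|\Psi(\cdot+h)-\Psi\|_{L^2L^p}\lesssim\min\{|h|,M^{-1}\}\leq|h|^{\frac12}M^{-\frac12}.\]
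Integration by parts gives
\[\mathcal D_TF=\one_{[0,T]}\Psi-\mathcal K(t)\Psi(0)+\mathcal K(t-T)\Psi(T)+\nu\mathcal D_T\Delta\Psi.\]
Each term has $Y_\lambda$ norm $O(\lambda^{n/p-1}M^{-1/2})$; for the last one, use \eqref{Y1} and $\lambda\leq M^{1/2}$. This is \eqref{Y2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
In this proof we drop the factor $\lambda^{n/2}$ from the $X$ norms. By duality, we must bound $\iint z\phi\bar\psi$ for $\phi,\psi$ of norm one in $X^\beta_{\kappa_1,\lambda}$ and $X^\beta_{\kappa_2,\lambda}$.

If $\Gamma$ has aperture $\theta\gtrsim\mu^{1/2}$, then \eqref{fixed}, \eqref{g} and Bernstein's inequality give
\begin{equation}\label{sector}
\|\Gamma(D)z\|_{L^\infty L^\infty}\lesssim\eps\mu\,(\theta^2/\mu)^\sigma.
\end{equation}
If $\mu\leq64\lambda^2$, take $\theta=1$. The result follows because then $\mu^{1-\sigma}\lesssim\lambda(\mu/\lambda)^{1-2\sigma}$.

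So let $\mu>64\lambda^2$, and choose a dyadic $\theta_0\leq1/8$ with $\theta_0\sim\lambda\mu^{-1/2}$. Note that $\theta_0\gtrsim\mu^{1/2}$.

\emph{Resonances.} Let $\zeta$ and $\xi$ be frequencies of $z$ and $\phi$, so that $|\zeta|\leq|\xi|/4$. Put $e=\kappa_0\kappa_1$ if $\kappa_1\neq0$, and $e=1$ otherwise. Then
\begin{equation}\label{res}
\big|\kappa_0|\zeta|+\kappa_1|\xi|-\kappa_2|\xi+\zeta|\big|\gtrsim\mu\,\Big|\frac\xi{|\xi|}-\frac{e\zeta}{|\zeta|}\Big|^2.
\end{equation}
Indeed, the left side is at least $|\zeta|$ unless $\kappa_1=\kappa_2\neq0$. In that case it equals
\[\frac{2\,\big||\xi||\zeta|-e\,\xi\cdot\zeta\big|}{|\xi|+e|\zeta|+|\xi+\zeta|},\]
and \eqref{res} follows.

\emph{Angular decomposition.} For dyadic $\theta\in[\theta_0,1/4]$, choose nested partitions $\Omega_\theta$ of the unit sphere into sets of diameter at most $\theta$, such that each cap of radius $O(\theta)$ meets $O(1)$ of them. For $\omega\in\Omega_\theta$, fix $c_\omega\in\omega$ and put
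\[\Gamma_\omega(\zeta)=\chi\Big(\frac{e\zeta/|\zeta|-c_\omega}{8\theta}\Big).\]
Let $\omega'\in\Omega_{2\theta}$ be the set containing $\omega$, and let $\phi_\omega$ be the sharp Fourier restriction of $\phi$ to the cone over $\omega$. Since $\Gamma_\omega=1$ when $\theta=1/4$, telescoping gives
\[z\phi=\sum_{\omega\in\Omega_{\theta_0}}\big(\Gamma_\omega(D)z\big)\phi_\omega+\sum_{\theta_0\leq\theta<1/4}\ \sum_{\omega\in\Omega_\theta}\big((\Gamma_{\omega'}-\Gamma_\omega)(D)z\big)\phi_\omega.\]

In every term, the direction of $\xi+\zeta$ lies within $O(\theta)$ of $\omega$. We may therefore replace $\psi$ by its restriction $\psi_\omega$ to such a cone. For fixed $\theta$, these cones have bounded overlap.

By \eqref{sector} and the Cauchy--Schwarz inequality, the first sum contributes $O(\eps\mu(\theta_0^2/\mu)^\sigma)$.

\emph{Gain from the modulation.} Consider a term of the second sum. The directions of $\xi$ and $e\zeta$ are at distance at least $7\theta$. Put $M=c\mu\theta^2$ with $c$ small, so that $M\gtrsim\lambda^2\geq\mu^2$. Split $g=g^s+g^f$, where $g^s=\chi(D_t/M)g$. By \eqref{g},
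\[\|g^s(t)\|_{L^p}+\frac M{\mu^2}\|g^f(t)\|_{L^p}\lesssim\eps\mu^{1-\frac np}\langle\mu^2t\rangle^{-1}.\]
So \eqref{sector} holds for the part of $z$ built from $g^s$. For the part built from $g^f$, it holds with the extra factor $\mu^2/M\lesssim(\lambda^2/M)^\beta$.

By \eqref{res}, the integral containing $g^s$ vanishes when $\phi_\omega$ and $\psi_\omega$ are both restricted to modulations at most $M$. Restricting either of them to modulations larger than $M$ gains $(\lambda^2/M)^\beta$ in $L^2L^2$. Thus the term is bounded by a constant times
\[\eps\mu\Big(\frac{\theta^2}\mu\Big)^\sigma\Big(\frac{\theta_0}\theta\Big)^{2\beta}\|\phi_\omega\|_{X^\beta_{\kappa_1,\lambda}}\|\psi_\omega\|_{X^\beta_{\kappa_2,\lambda}}.\]

We sum over $\omega$ by the Cauchy--Schwarz inequality, and over $\theta$ using $\beta>\sigma$. The total is at most a constant times
\[\eps\mu\Big(\frac{\theta_0^2}\mu\Big)^\sigma\sim\eps\lambda\Big(\frac\mu\lambda\Big)^{1-2\sigma}.\qedhere\]
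\end{proof}

\end{document}
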